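\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\fto}{\mathsf{FtO}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Pg}{\mathbb P}
\newcommand{\Qg}{\mathbb Q}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\conc}{{}^\frown}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[No Hausdorff ultrafilters]{A short proof that there may be no
Hausdorff ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hausdorff ultrafilter, Laver property, submeasure, consistency}
\subjclass{03E35, 03E05}

\begin{abstract}
An ultrafilter $U$ on $\omega$ is called Hausdorff when functions that send
$U$ to the same ultrafilter must agree on a member of $U$. We give a short
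proof that consistently no ultrafilter has this property, even for
finite-to-one functions. A single tree forcing is iterated, and the Laver
property takes the place of $p$-points and near coherence of filters.
\end{abstract}
\maketitle

\section{Introduction}

All ultrafilters below are nonprincipal ultrafilters on $\omega$. We write
$f(U)=\{A\subseteq\omega: f^{-1}(A)\in U\}$ for the image of $U$ under
$f\in\omega^\omega$, and $\fto$ for the set of finite-to-one members of
$\omega^\omega$.

\begin{definition}
An ultrafilter $U$ is
\begin{enumerate}
\item Hausdorff if $f(U)=g(U)$ implies $\{j:f(j)=g(j)\}\in U$ for all
$f,g\in\omega^\omega$,
\item weakly Hausdorff if this implication holds for all $f,g\in\fto$.
\end{enumerate}
\end{definition}

Di Nasso and Forti asked whether $\ZFC$ proves that Hausdorff ultrafilters
exist (see \cite{DF}). Bartoszy\'nski and Shelah \cite{BS03} announced a model
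without weakly Hausdorff ultrafilters. Their argument cannot stand as written:
it applies to the Miller model, where they later found Hausdorff ultrafilters
\cite{BS08}. The question was settled by Cancino-Manr\'{\i}quez \cite{C}, who
showed that consistently every maximal ideal is Kat\v etov above all
$F_\sigma$ ideals. He keeps the plan of \cite{BS03}, which is to preserve
$p$-points and force near coherence of filters, and carries it out with
superperfect trees whose splitting levels are measured by submeasures.

We will give a proof that needs neither $p$-points nor near coherence, and
that iterates one fixed forcing over a model of $\CH$. A generic branch
divides $\omega$ into intervals, one for each level of the tree. Any old
ultrafilter can be made to concentrate on the intervals of splitting levels
(Lemma \ref{concentrate}), while any small set of levels, even a new one, can
be made non-splitting (Lemma \ref{prune}). This deals with each ultrafilter
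directly, and the Laver property takes care of the sets added later.

The idea of measuring splitting levels is due to Cancino-Manr\'{\i}quez, and
our forcing is a version of his. The norm and the projections of Section
\ref{pairs} are adapted from \cite{BS03}; for the related $F_\sigma$ ideal see
\cite{HM}. The scheme of destroying an ultrafilter in one step and applying
the Laver property to the rest of the iteration is that of Miller's proof that
there may be no $q$-points \cite{M80}; compare also \cite{CG}. The fusion and
thinning arguments follow the usual ones for Laver and Miller trees
(\cite{L}, \cite{M84}, \cite{BlS}). The only results that the proof takes for
granted are the textbook facts (a)--(c) about iterations listed in the next
section.

\section{Construction of the model}

Here we derive the main result from Theorems \ref{one} and \ref{two}, which
are proved in Sections \ref{pairs} and \ref{forcing}.

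\begin{definition}
By a submeasure we mean a function $\varphi:\mathcal P(\omega)\to[0,\infty]$
such that
\begin{enumerate}
\item $\varphi(\emptyset)=0$ and
$\varphi(A)\leq\varphi(A\cup B)\leq\varphi(A)+\varphi(B)$,
\item $\varphi(A)=\sup_n\varphi(A\cap n)$,
\item $\varphi$ is finite on finite sets and $\varphi(\omega)=\infty$.
\end{enumerate}
\end{definition}

By (2), a submeasure has a unique interpretation in every larger model.

\begin{definition}
An extension $\W'$ of a model $\W$ has the Laver property over $\W$ if for
every sequence $\langle K_n:n\in\omega\rangle\in\W$ of finite sets and every
$y\in\W'\cap\prod_nK_n$ there is $\langle C_n:n\in\omega\rangle\in\W$ with
$y(n)\in C_n\subseteq K_n$ and $|C_n|\leq 2^n$ for all $n$. A forcing has the
Laver property if all its generic extensions do.
\end{definition}

\begin{theorem}\label{one}
There are a submeasure $\varphi$ and $f^0,g^0\in\fto$, with
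$f^0(i)\neq g^0(i)$ for all $i$, such that the following holds. If $\W'$ has
the Laver property over $\W$ and $A\in\W'$ is a subset of $\omega$, then there
is $B\in\W$ such that $\varphi(B)\leq1$ and
$$\forall i\in\omega\setminus B\quad
\bigl(f^0(i)\in A\iff g^0(i)\in A\bigr).$$
\end{theorem}

\begin{theorem}\label{two}
For every submeasure $\varphi$ there are a forcing $\Qg_\varphi$ of size at
most $2^{\aleph_0}$ and a name $\dot h$ for a new member of $\fto$ such that
\begin{enumerate}
\item $\Qg_\varphi$ is proper,
\item $\Qg_\varphi$ has the Laver property,
\item for every ultrafilter $U$ of the ground model, $\Qg_\varphi$ forces
that each $B\subseteq\omega$ with $\varphi(B)<\infty$ is disjoint from
$\dot h[X]$ for some $X\in U$.
\end{enumerate}
\end{theorem}

Suppose that $\V\models\CH$ and that
$\langle\Pg_\alpha:\alpha\leq\omega_2\rangle$ is a countable support iteration
in which each iterand is forced to be proper and of size at most
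$2^{\aleph_0}$. Given a generic filter $G\subseteq\Pg_{\omega_2}$, write
$\V_\alpha=\V[G\cap\Pg_\alpha]$. The following facts are standard
(\cite[Chapters III and VI]{Sh}, \cite[Chapter 6]{BJ}).
\begin{enumerate}
\item[(a)] $\Pg_{\omega_2}$ is proper and $\aleph_2$-cc, and
$\V_\alpha\models\CH$ for $\alpha<\omega_2$.
\item[(b)] If $\alpha\leq\omega_2$ has uncountable cofinality, then every real
of $\V_\alpha$ belongs to $\V_\beta$ for some $\beta<\alpha$.
\item[(c)] If each iterand is forced to have the Laver property, then
$\V_{\omega_2}$ has the Laver property over every $\V_\alpha$.
\end{enumerate}

Take $\varphi,f^0,g^0$ from Theorem \ref{one}, and let $\Pg=\Pg_{\omega_2}$ be
the iteration that uses $\Qg_\varphi$ at every stage.

\begin{theorem}\label{main}
If $\V\models\CH$, then $\Pg$ is proper, preserves cardinals, and forces that
$2^{\aleph_0}=\aleph_2$ and that no ultrafilter is weakly Hausdorff. Hence it
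also forces that no ultrafilter is Hausdorff.
\end{theorem}

\begin{proof}
Each stage adds a real, so the statements about properness and cardinals
follow from (a) and (b). Let $U\in\V_{\omega_2}$ be an ultrafilter, with name
$\dot U$.

We begin with the usual reflection argument. In $\V$, fix for each
$\beta<\omega_2$ a list of $\aleph_1$ many $\Pg_\beta$-names that is forced to
enumerate $\mathcal P(\omega)\cap\V_\beta$. For each listed name $\dot X$ fix
a maximal antichain of conditions deciding whether $\dot X\in\dot U$. By the
$\aleph_2$-cc there is $\alpha<\omega_2$ of cofinality $\omega_1$ such that
the antichains chosen for all $\beta<\alpha$ are contained in $\Pg_\alpha$.
By (b), $U\cap\V_\alpha$ can be computed from $G\cap\Pg_\alpha$. So it belongs
to $\V_\alpha$ and is an ultrafilter there.

Let $h\in\V_{\alpha+1}$ be the function added at stage $\alpha$, and put
$$f=f^0\circ h,\qquad g=g^0\circ h.$$
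These functions are finite-to-one and differ at every point. We will check
that $f(U)=g(U)$.

Let $A\in\V_{\omega_2}$ be a subset of $\omega$. By (c), Theorem \ref{one}
applies with $\W=\V_{\alpha+1}$ and gives a set $B\in\V_{\alpha+1}$. Since
$\varphi(B)\leq1$, Theorem \ref{two}(3) gives $X\in U\cap\V_\alpha$ with
$h[X]\cap B=\emptyset$. For $j\in X$ we have $f(j)\in A$ iff $g(j)\in A$.
Therefore $A\in f(U)$ iff $A\in g(U)$.
\end{proof}

\section{A submeasure on pairs}\label{pairs}

\begin{proof}[Proof of Theorem \ref{one}]
Divide $\omega$ into consecutive intervals $I_n$ with $|I_n|=2^{4^n}$, and let
$J_n=\{(a,b)\in I_n\times I_n:a<b\}$. Identify $\bigcup_nJ_n$ with $\omega$ by
a recursive bijection, and put $f^0(a,b)=a$ and $g^0(a,b)=b$. These functions
are finite-to-one and nowhere equal.

Say that a set \emph{cuts} $(a,b)$ if it contains exactly one of $a,b$. Let
$\|B\|_n$ be the least size of a family of subsets of $I_n$ such that each
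pair in $B\cap J_n$ is cut by a member of the family. Define
$$\varphi(B)=\sup_n\,2^{-n}\|B\|_n.$$
Each $\|B\|_n$ is finite, is monotone and subadditive in $B$, depends only on
$B\cap J_n$, and vanishes when this set is empty. If $k$ sets cut all pairs in
$J_n$, then they separate the points of $I_n$, so $2^k\geq|I_n|$. Thus
$\varphi(J_n)\geq2^n$, and $\varphi$ is a submeasure.

Given $A\in\W'$, the Laver property yields
$\langle C_n:n\in\omega\rangle\in\W$ such that
$A\cap I_n\in C_n\subseteq\mathcal P(I_n)$ and $|C_n|\leq2^n$. Let
$$B=\bigcup_n\{(a,b)\in J_n:\text{some member of $C_n$ cuts }(a,b)\}.$$
Then $B\in\W$, $\varphi(B)\leq1$, and $A$ cuts no pair outside $B$.
\end{proof}

\section{Forcing}\label{forcing}

Fix a submeasure $\varphi$. A \emph{tree} will mean a nonempty set $T$ of
finite strictly increasing sequences of positive integers, closed under
initial segments, in which every node has either one or infinitely many
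immediate successors. In the second case the node \emph{splits}. We set
$\max\emptyset=0$, so that $|t|\leq\max t$ for every node $t$. As usual, $[T]$
is the set of infinite branches of $T$, and $T_t$ is the tree of nodes of $T$
comparable with $t$. The set of splitting levels along a node or branch $z$ is
$$L_T(z)=\{i<|z|: z\rest i\text{ splits in }T\}.$$

\begin{definition}
$\Qg_\varphi$ is the set of trees $T$ such that $\varphi(L_T(x))=\infty$ for
every $x\in[T]$. Smaller trees are stronger conditions.
\end{definition}

The tree of all increasing sequences is a condition. If $T$ is a condition,
then so is each $T_t$, and for every $k$ the trees $T_t$ with $|t|=k$ form a
maximal antichain below $T$. Hence the forcing adds a sequence $\dot x$ such
that whenever $T$ is in the generic filter, $\dot x$ is a branch of $T$ and
all $T_{\dot x\rest k}$ are in the filter. Define $\dot h\in\fto$ by
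$$\dot h(j)=i\iff\max(\dot x\rest i)\leq j<\dot x(i).$$
Every condition has a splitting node, so $\dot x$ and $\dot h$ are new.

A tree $S\subseteq T$ is a \emph{thinning} of $T$ if every node of $S$ that
splits in $T$ also splits in $S$. One obtains a thinning by choosing, for each
splitting node, infinitely many immediate successors to keep. Since
$L_S(x)=L_T(x)$ for $x\in[S]$, a thinning of a condition is a condition.

\begin{lemma}\label{fusion}
Let $N\prec\mathbf H(\chi)$ be countable, where $\chi$ is large, and suppose
that $\varphi\in N$ and $T\in\Qg_\varphi\cap N$. There is a condition
$S\subseteq T$ such that for every dense set $D\in N$ and every $x\in[S]$,
some $S_{x\rest k}$ is contained in a member of $D\cap N$. Consequently
$\Qg_\varphi$ is proper.
\end{lemma}

\begin{proof}
List the dense sets in $N$ as $D_0,D_1,\dots$ and put $T^0=T$. Given a
condition $T^n\in N$, let $F_n$ be the set of minimal nodes $t\in T^n$ such
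that
$$|t|\geq n\quad\text{and}\quad\varphi(L_{T^n}(t))\geq n.$$
Every branch of $T^n$ passes through exactly one node of $F_n$. Working in
$N$, choose for each $t\in F_n$ a condition $R^t\subseteq T^n_t$ in $D_n$, and
let $T^{n+1}=\bigcup_{t\in F_n}R^t$. This is a condition, and it belongs to
$N$, as does each $R^t$.

Let $S=\bigcap_nT^n$. Every node of $F_{n+1}$ extends a node of $F_n$, so the
nodes of $F_n$ and their initial segments are never removed. Thus a proper
initial segment of a node of $F_n$ has the same immediate successors in $S$ as
in $T^n$. This applies to all nodes of $S$ of length less than $n$, so $S$ is
a tree. Given $x\in[S]$ and $n$, let $t\in F_n$ lie on $x$. Then
$\varphi(L_S(x))\geq\varphi(L_{T^n}(t))\geq n$ and $S_t\subseteq R^t$. Hence
$S$ is as required.

Finally, if $S'\subseteq S$ is a condition and $x\in[S']$, then for each $n$
some $S'_{x\rest k}$ is contained in a member of $D_n\cap N$. So $S$ is
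$(N,\Qg_\varphi)$-generic.
\end{proof}

\begin{lemma}\label{read}
Suppose that $T\forces\dot y\in\prod_nK_n$, where the sets $K_n$ are finite.
There is a condition $S\subseteq T$ such that $S_t$ decides
$\dot y\rest(\max t+1)$ for every $t\in S$.
\end{lemma}

\begin{proof}
By Lemma \ref{fusion} we can assume that for all $x\in[T]$ and $n\in\omega$,
some $T_{x\rest k}$ decides $\dot y\rest n$.

We claim that, for each $n$, every condition $R\subseteq T$ has a thinning
that decides $\dot y\rest n$. Call $t\in R$ good if $R_t$ has such a thinning.
If all immediate successors of $t$ are good, then so is $t$. This is trivial
when $t$ does not split. When it does, infinitely many of the successors have
thinnings that decide the same value, and we take the union of these
thinnings. So if $\emptyset$ were not good, some $x\in[R]$ would have no good
initial segment. But some $R_{x\rest k}$ already decides $\dot y\rest n$. This
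proves the claim.

Let $S^0=T$. To get $S^{k+1}$, replace $S^k_t$, for each $t\in S^k$ of length
$k$, by a thinning that decides $\dot y\rest(\max t+1)$. The immediate
successors of a node of length $k$ do not change after this step. Hence
$S=\bigcap_kS^k$ is a thinning of $T$, and it has the stated property.
\end{proof}

\begin{lemma}\label{laver}
$\Qg_\varphi$ has the Laver property.
\end{lemma}

\begin{proof}
Let $T,\dot y,S$ be as in Lemma \ref{read}, and let $y_t$ be the value that
$S_t$ gives to $\dot y\rest(\max t+1)$. Suppose that $t$ splits in $S$. By
compactness, a subsequence of $\langle y_{t\conc m}:t\conc m\in S\rangle$
converges pointwise to some $z_t\in\prod_nK_n$. So we can choose immediate
successors $t\conc m_j$, with $m_0<m_1<\cdots$, such that $y_{t\conc m_{j+1}}$
agrees with $z_t$ on $[0,m_j]$. Let $R$ be the thinning of $S$ given by these
choices.

For $t\in R$ and $n\in\omega$ the set
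$$C_{t,n}=\{y_{t\conc m}(n): t\conc m\in R,\ m\geq n\}$$
has at most two elements: if $t$ splits, every such $m$ except the least one
gives the value $z_t(n)$. Put $C_0=\{y_\emptyset(0)\}$, and for $n\geq1$ put
$$C_n=\bigcup\{C_{t,n}:t\in R,\ \max t<n\}.$$
At most $2^{n-1}$ nodes satisfy $\max t<n$, so $|C_n|\leq2^n$. Taking for $t$
the longest initial segment of $\dot x$ with $\max t<n$, we see that
$R\forces\dot y(n)\in C_n$.
\end{proof}

The next lemma is the reason for the definition of $\Qg_\varphi$.

\begin{lemma}\label{prune}
If $T\forces\varphi(\dot B)<\infty$, then there is a condition $S\subseteq T$
such that $S\forces L_S(\dot x)\cap\dot B=\emptyset$.
\end{lemma}

\begin{proof}
Strengthening $T$, we can assume that $T\forces\varphi(\dot B)\leq r$ for some
$r\in\omega$. By Lemma \ref{read}, applied to the characteristic function of
$\dot B$, we can also assume that each $T_t$ decides whether $|t|\in\dot B$.
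Form $S$ by keeping just one immediate successor of $t$ when
$T_t\forces|t|\in\dot B$, and all of them otherwise.

For $x\in[S]$ let $B_x=\{i:T_{x\rest i}\forces i\in\dot B\}$. The condition
$T_{x\rest n}$ forces $B_x\cap n\subseteq\dot B$, so
$\varphi(B_x\cap n)\leq r$ for all $n$, and $\varphi(B_x)\leq r$. Therefore
$L_S(x)=L_T(x)\setminus B_x$ has infinite submeasure, and $S$ is a condition.
If $t$ splits in $S$, then $S_t\forces|t|\notin\dot B$, which gives the
conclusion.
\end{proof}

\begin{lemma}\label{concentrate}
For every condition $S$ and every ultrafilter $U$ there are a thinning $R$ of
$S$ and a set $X\in U$ such that $R\forces\dot h[X]\subseteq L_S(\dot x)$.
\end{lemma}

\begin{proof}
For $s\in S$ let $s^+\supseteq s$ be the shortest extension of $s$ that splits
in $S$, and let $E_s$ be the possibly empty interval $[\max s,\max s^+)$. List
the splitting nodes of $S$ as $t_0,t_1,\dots$, each appearing infinitely
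often. Recursively choose immediate successors $s_{2k},s_{2k+1}$ of $t_k$ so
that $\max s_{l+1}>\max s_l^+$ for all $l$. The intervals $E_{s_l}$ are
pairwise disjoint and $E_\emptyset$ is finite, so for some $e\in\{0,1\}$
$$X=\omega\setminus\Bigl(E_\emptyset\cup\bigcup_kE_{s_{2k+e}}\Bigr)\in U.$$
Let $R$ be the thinning that keeps at a splitting node $t$ the successors
$s_{2k+e}$ with $t_k=t$.

Work in an extension by a generic filter containing $R$, and suppose that
$h(j)=i\notin L_S(x)$. Let $s$ be the longest initial segment of $x\rest i$
(possibly $x\rest i$ itself) that is empty or is an immediate successor of a
splitting node of $S$. No node from $s$ to $x\rest i$ inclusive splits, so
$x\rest(i+1)\subseteq s^+$, and hence $j\in E_s$. Since $s\in R$, either
$s=\emptyset$ or $s=s_{2k+e}$ for some $k$. Thus $j\notin X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Parts (1) and (2) are Lemmas \ref{fusion} and \ref{laver}. For (3), suppose
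that $T\forces\varphi(\dot B)<\infty$. Take $S\subseteq T$ from Lemma
\ref{prune}, and then $R\subseteq S$ and $X\in U$ from Lemma
\ref{concentrate}. Then $R\forces\dot h[X]\cap\dot B=\emptyset$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The same lemmas give the theorem of \cite{C} for all $F_\sigma$ ideals.
Iterate the lottery sum of all the forcings $\Qg_\varphi$, so that the generic
filter picks the submeasure at each stage; facts (a)--(c) still apply. In the
final model let $U$ be an ultrafilter and let $\mathcal I$ be a proper
$F_\sigma$ ideal containing the finite sets. By Mazur's theorem \cite{Ma},
$\mathcal I=\{A:\psi(A)<\infty\}$ for some submeasure $\psi$. Divide $\omega$
into finite intervals $J_n$ with $\psi(J_n)\geq4^n$, and let
$\varphi(B)=\sup_n2^{-n}\psi(B\cap J_n)$.

The ordinals $\alpha$ that work in the reflection argument form an unbounded
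subset of $\omega_2$ lying in $\V$. By genericity, $\varphi$ is picked at one
of them for which $\psi$ and $\langle J_n:n\in\omega\rangle$ belong to
$\V_\alpha$. Let $h$ be the function added there. If $\psi(A)\leq r\in\omega$,
apply the Laver property to $y(n)=A\cap J_n$ and
$K_n=\{a\subseteq J_n:\psi(a)\leq r\}$. This covers $A$ by a set
$B\in\V_{\alpha+1}$ with $\varphi(B)\leq r$. By Theorem \ref{two}(3),
$A\notin h(U)$. Thus $h(U)\cap\mathcal I=\emptyset$.
\end{remark}

\end{document}
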